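\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\p}[1]{\bigskip\noindent\emph{#1.}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\ind}{ind}

\title{A short solution to the degree-$d$ Twisted Rabbit Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mukundan and Winarski that solves the degree-$d$ twisted rabbit problem. The problem is to name the polynomial obtained, up to equivalence, by twisting the ears of the degree-$d$ rabbit $m$ times, and the answer is read from the $d^2$-adic digits of $m$. The original proof finds and certifies a Hubbard tree for each of $2d-1$ base cases. We replace these computations with one covering space lemma, which compares two maps through the lift of a single arc and a residue modulo $d$.
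\end{abstract}

\maketitle

\section{Introduction}

An orientation-preserving branched cover $f:\C\to\C$ is \emph{post-critically finite} when the forward orbits of its critical values form a finite set $P_f$. Two such maps are \emph{equivalent}, written $f\simeq g$, when $h_0f=gh_1$ for some orientation-preserving homeomorphisms $h_0,h_1:(\C,P_f)\to(\C,P_g)$ that are isotopic relative to $P_f$. By Thurston's rigidity theorem \cite{DH}, equivalent post-critically finite polynomials are affinely conjugate. So an equivalence class contains essentially at most one polynomial, and one would like to find it.

Hubbard's \emph{twisted rabbit problem} asks for this polynomial when the map is the quadratic rabbit followed by $m$ Dehn twists about its ears. Bartholdi--Nekrashevych \cite{BN} found the answer using iterated monodromy groups, and Belk--Lanier--Margalit--Winarski \cite{BLMW} recovered it by lifting trees. Lanier--Winarski \cite{LW} treated degree $3$, and Mukundan--Winarski \cite{MW} treated all degrees. This paper gives a simpler proof of the last result.

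\p{The degree-$d$ twisted rabbit problem} Fix $d\geq2$, and let $R_d$ be the degree-$d$ rabbit, with critical point $0$. Let $D_x$ be the left-handed Dehn twist about the boundary of a thin neighborhood of the straight segment $x$ from $R_d(0)$ to $R_d^2(0)$. The problem is to identify $D_x^mR_d$ for each $m\in\Z$.

\p{The polynomials} The possible answers are the unicritical polynomials of degree $d$ whose critical point has period $3$. Up to affine conjugacy, these are the rabbit $R_d$, its complex conjugate $\overline R_d$ (the corabbit), and the airplanes $A_{d,1},\dots,A_{d,d-1}$. We recall their definitions in Section~\ref{sec:polys}.

Expand $m$ as a $d^2$-adic integer, $m=m_1+m_2d^2+m_3d^4+\cdots$ with $0\leq m_j<d^2$. The digits are eventually $0$ if $m\geq0$, and eventually $d^2-1$ if $m<0$. Both of these values are multiples of $d+1$, so only finitely many digits need to be tested in the following statement.

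\begin{theorem}[Mukundan--Winarski]\label{thm:main}
If $d+1$ divides every digit $m_j$, then
\[
D_x^mR_d\simeq\begin{cases}R_d&\text{if }m\geq0,\\ \overline R_d&\text{if }m<0.\end{cases}
\]
If not, take the first of $m_1,m_2,\dots$ that $d+1$ does not divide, and write it as $d\ell+n$ with $0\leq\ell,n<d$. Then $\ell\neq n$, and
\[
D_x^mR_d\simeq\begin{cases}A_{d,n-\ell}&\text{if }n>\ell,\\ A_{d,d-(\ell-n)}&\text{if }n<\ell.\end{cases}
\]
\end{theorem}

\p{Example} Take $d=5$ and $m=331=6+13\cdot25$. The digit $6$ is skipped, and $13=5\cdot2+3$, so $D_x^{331}R_5\simeq A_{5,1}$.

\p{Methods} The proof in \cite{MW} reduces to $2d-1$ base cases and then identifies them, which is the longer step. It finds trees with the algorithm of \cite{BLMW}, computes their preimages, checks that an angle assignment is invariant, and applies Poirier's criterion \cite{Poirier}.

We never find a tree for a twisted map. Instead we attach to each map an \emph{index} in $\Z/d$. Two maps that have the same index and lift one arc in the same way differ by a power of a single Dehn twist (Lemma~\ref{lem:compare}), and when the index is nonzero that twist does not affect the equivalence class. This identifies all the airplanes at once, and the same lemma identifies the corabbit. The reduction also needs no division into cases, since it follows from the single identity~\eqref{eq:key}.

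Several ingredients come from earlier work. Reducing a twist by lifting it is the idea of \cite{BN}, and our coordinates for the rabbit are the ones used there for $d=2$. The relations in Lemma~\ref{lem:twists} and the use of the lantern relation appear in \cite{BLMW,LW,MW}, and the equivalences in Lemma~\ref{lem:reduction} occur in the proof of \cite[Lemma~3.2]{MW}. The index is an intrinsic form of the intersection number with a branch cut, which those papers use to detect trivial lifts. Lemma~\ref{lem:compare} is a one-arc relative of the Alexander method \cite[Proposition~3.1]{BLMW}. We reprove everything that we need from these papers.

\p{Other twisted rabbit problems} Twists by arbitrary pure mapping classes are handled by algorithms in \cite{BN} for $d=2$ and in \cite{LW} for $d=3$. Rabbits with longer critical cycles are studied in \cite{BLMW,LW}. Lemma~\ref{lem:compare} depends on the period being $3$, and we make no claim about those problems.

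\section{Arcs and degree-$d$ polynomials}\label{sec:polys}

In this section we describe the polynomials and define the index. The critical cycle of a map is always written $p_0\mapsto p_1\mapsto p_2\mapsto p_0$, where $p_0$ is the critical point.

\subsection{The polynomials}
A post-critically finite polynomial maps its Hubbard tree into itself, injectively on every arc that has no critical point in its interior \cite{Orsay}. As in \cite[Section~2.2]{MW}, the polynomials in Theorem~\ref{thm:main} are named by their trees.
\begin{itemize}
\item The tree of $R_d$ is a tripod whose leaves $p_0,p_1,p_2$ are in counterclockwise order. For $\overline R_d$ the order is clockwise.
\item The tree of $A_{d,i}$ consists of an edge $e_1$ from $p_0$ to $p_1$ and an edge $e_2$ from $p_0$ to $p_2$. The counterclockwise angle from $e_1$ to $e_2$ is $2\pi i/d$.
\end{itemize}

\p{Coordinates for the rabbit} Because $D_x$ is defined by a straight segment, we work with an explicit polynomial. For $0<\theta<\pi/(d+1)$, let $w$ be the point of the upper half-plane for which the triangle $0,1,w$ has angle $\theta$ at $0$ and angle $d\theta$ at $1$. Then $w^d(1-w)$ is real and positive. It is less than $1$ when the angle at $w$ is obtuse, and it tends to infinity as $\theta\to\pi/(d+1)$. So we may fix $\theta$ with $w^d(1-w)=1$. The polynomial
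\[
R(\zeta)=1-(\zeta/w)^d
\]
then has critical cycle $p_0=0$, $p_1=1$, $p_2=w$. We will see in Section~\ref{sec:proof} that it is the rabbit. Put $P=\{p_0,p_1,p_2\}$, and name the oriented sides of the triangle
\[
y=[p_0,p_1],\qquad x=[p_1,p_2],\qquad z=[p_2,p_0].
\]

\subsection{Lifting arcs}
Let $\F$ be the set of orientation-preserving branched covers $\C\to\C$ of degree $d$ that agree with $R$ on $P$ and have $p_0$ as their only critical point. Homeomorphisms will preserve orientation, and isotopies will be relative to $P$. We identify $f\in\F$ with $\phi f\psi$ whenever the homeomorphisms $\phi,\psi$ are isotopic to the identity. Since isotopies lift through $f$, this is compatible with equivalence and with the definitions below. If a homeomorphism $h$ fixes $P$ pointwise, then $hf$ and $fh$ are conjugate, so
\begin{equation}\label{eq:conj}
hf\simeq fh.
\end{equation}

An \emph{arc} is a simple path that joins two points of $P$ and misses the third. A \emph{disk about} an arc $\alpha$ is a closed disk that contains $\alpha$ in its interior and misses the third point, and $D_\alpha$ is the left-handed twist about its boundary. We say that $f$ \emph{lifts $\alpha$ to $\beta$} if $f$ maps an arc isotopic to $\beta$ homeomorphically onto $\alpha$. There is at most one such $\beta$ up to isotopy, since a lift is determined by a non-critical endpoint.

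\begin{lemma}\label{lem:sides}
The polynomial $R$ lifts $x$ to $y$, $y$ to $z$, and $z$ to $x$.
\end{lemma}

\begin{proof}
The first two claims follow from $R(t)=1+t^d(w-1)$ and $R(tw)=1-t^d$ for $0\leq t\leq1$. The side $z$ turns monotonically about the critical value $1$ through the counterclockwise angle $d\theta$. So its lift starting at $1$ turns monotonically about $0$ through the angle $\theta$. All preimages of $0$ have modulus $|w|$, so this lift ends at $w$, and it slides radially onto $x$.
\end{proof}

\p{The index} Each $f\in\F$ restricts to a cyclic $d$-fold cover $\C\setminus\{p_0\}\to\C\setminus\{p_1\}$. Let $\tau_f$ be the deck transformation given by one counterclockwise turn about $p_1$. For a polynomial, this is the rotation by $2\pi/d$ about $p_0$. The path lift of $z$ that starts at $p_1$ ends at some point $q_f$. Both $q_f$ and $p_2$ lie over $p_0$, so there is a unique $\ind(f)\in\Z/d$ with
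\[
\tau_f^{\ind(f)}(q_f)=p_2.
\]
We call it the \emph{index} of $f$. It is zero exactly when $f$ lifts $z$ to an arc.

\begin{lemma}\label{lem:index}
For all $j\in\Z$, we have $\ind(D_x^jR)=j$ and $\ind(D_y^jR)=-j$ in $\Z/d$.
\end{lemma}

\begin{proof}
Let $h$ be $D_x^j$ or $D_y^j$. Then $\tau_{hR}=\tau_R$, and lifting $z$ through $hR$ means lifting $h^{-1}(z)$ through $R$. Suppose that $h^{-1}(z)$ makes $t$ more counterclockwise turns about $p_1$ than $z$ does. Since $q_R=p_2$, we get $q_{hR}=\tau_R^t(p_2)$, so $\ind(hR)=-t$.

The arc $z$ leaves the disk about $x$ and enters the disk about $y$, and both disks contain $p_1$. A left turn is counterclockwise on leaving a disk and clockwise on entering one. Hence $t=-j$ for $h=D_x^j$, and $t=j$ for $h=D_y^j$.
\end{proof}

\section{Reduction formulae}

We first move twists from one side of a map to the other, and then use this to shorten the exponent $m$.

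\begin{lemma}\label{lem:twists}
We have
\[
D_x^dR=RD_y,\qquad D_y^dR=RD_z,\qquad D_zR=RD_x.
\]
Moreover, $D_zf=f$ for every $f\in\F$ of nonzero index.
\end{lemma}

\begin{proof}
Under a degree-$e$ cover of annuli, one twist upstairs covers $e$ twists downstairs. A disk about $x$ contains the critical value, so its preimage under $R$ is one disk, which covers it with degree $d$. By Lemma~\ref{lem:sides} this is a disk about $y$. This gives the first relation, and the second follows in the same way.

For any $f\in\F$, the preimage of a disk about $z$ consists of $d$ disks, each mapped homeomorphically. So $D_zf=fT$, where $T$ is the product of the twists about their boundaries. The only points of $P$ in these disks are $p_1$ and $p_2$, and they share a disk exactly when $q_f=p_2$. The twist about a disk containing at most one point of $P$ is trivial. Thus $T$ is trivial if $\ind(f)\neq0$, while $T=D_x$ if $f=R$.
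\end{proof}

We also need the lantern relation \cite[Section~5.1]{FM}, which here reads
\[
D_y^{-1}=D_zD_x.
\]
To check the order of the factors, drag $p_2$ once clockwise around $p_1$, which gives $D_x$, and then once clockwise around $p_0$, which gives $D_z$. Altogether $p_2$ has gone once clockwise around $y$, which gives $D_y^{-1}$.

\begin{lemma}\label{lem:reduction}
For $a,k\in\Z$ and $0\leq n<d$,
\[
D_x^{da+n}R\simeq D_y^{a-n}R\qquad\text{and}\qquad D_y^{dk}R=RD_z^k\simeq D_x^kR.
\]
\end{lemma}

\begin{proof}
For $1\leq n<d$ the map $D_x^nR$ has nonzero index, so $D_y^{-1}D_x^{n-1}R=D_zD_x^nR=D_x^nR$. By induction,
\begin{equation}\label{eq:key}
D_x^nR=D_y^{-n}R\qquad(0\leq n<d).
\end{equation}
Lemma~\ref{lem:twists} and \eqref{eq:conj} now give
\begin{gather*}
D_x^{da+n}R=D_x^nRD_y^a=D_y^{-n}RD_y^a\simeq D_y^{a-n}R,\\
D_y^{dk}R=RD_z^k\simeq D_z^kR=RD_x^k\simeq D_x^kR.\qedhere
\end{gather*}
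\end{proof}

\section{Recognizing the polynomials}

The next lemma takes the place of the base case computations.

\begin{lemma}\label{lem:compare}
If $f,g\in\F$ have the same index and both lift $y$ to $z$, then $f=gD_z^k$ for some $k\in\Z$.
\end{lemma}

\begin{proof}
The punctured plane has only one connected $d$-fold cover, and that cover is regular. So $f=gh$ for a homeomorphism $h$ that fixes $p_0$ and $p_2$, and $h\tau_f=\tau_gh$. As the indices agree, $h(q_f)=q_g$. Lifting $z$ backwards from these two points shows that $h(p_1)=p_1$.

Next, $h$ carries the $f$-lift of $y$ starting at $p_2$ to the $g$-lift of $y$ starting at $p_2$. Both are isotopic to $z$, so after an isotopy $h$ is the identity on a disk about $z$. The rest of the sphere is a disk with two marked points, $p_1$ and $\infty$. Its pure mapping class group is the pure braid group on two strands, which is generated by the boundary twist \cite[Chapter~9]{FM}. Hence $h=D_z^k$.
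\end{proof}

Let $x'=D_z(x)$. This arc goes from $p_1$ to $p_2$ clockwise about $p_0$, and it can be drawn with its interior outside the sector $0\leq\arg\zeta\leq\theta$. So $y,x',z$ bound a triangle with $p_0,p_1,p_2$ in clockwise order, whereas the order is counterclockwise for $y,x,z$.

\begin{proposition}\label{prop:recognize}
Suppose that $f\in\F$ lifts $y$ to $z$.
\begin{enumerate}
\item If $\ind(f)=i$ with $1\leq i<d$, then $f\simeq A_{d,i}$.
\item If $f$ lifts $z$ to $x$, then $f\simeq R_d$. If $f$ lifts $z$ to $x'$, then $f\simeq\overline R_d$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The polynomial $A_{d,i}$ maps $e_2$ homeomorphically onto $e_1$, and $e_1$ homeomorphically onto $e_1\cup e_2$. So some point $q$ divides $e_1$ into a lift of $e_1$, joining $p_0$ to $q$, and a lift of $e_2$, joining $q$ to $p_1$. The edge $e_2$ is another lift of $e_1$, at counterclockwise angle $2\pi i/d$ from the first. Hence the deck rotation by $2\pi i/d$ takes $q$ to $p_2$.

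Conjugate $A_{d,i}$ by a homeomorphism that takes $e_1$ to $y$ and $e_2$ to $z$. We have just shown that the resulting map $g\in\F$ lifts $y$ to $z$ and has index $i$. By Lemma~\ref{lem:compare}, \eqref{eq:conj}, and Lemma~\ref{lem:twists},
\[
f=gD_z^k\simeq D_z^kg=g.
\]

(2) Let $\beta$ be $x$ or $x'$, respectively. Conjugate $R_d$, respectively $\overline R_d$, to a map $g\in\F$ whose tripod lies in the triangle bounded by $y,\beta,z$. This is possible because the cyclic orders agree. The map $g$ permutes the three arcs that join the leaves of the tripod, and these arcs are isotopic to the sides. So $g$, like $f$, lifts $y$ to $z$ and $z$ to $\beta$. Both maps have index zero, so $f=gD_z^k$ by Lemma~\ref{lem:compare}. Then $f$ lifts $z$ to $D_z^{-k}(\beta)$, which makes $k$ more counterclockwise turns about $p_0$ than $\beta$ does. Therefore $k=0$ and $f=g$.
\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}

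\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:sides} and Proposition~\ref{prop:recognize}(2) give $R\simeq R_d$, so the two polynomials are affinely conjugate by rigidity. An affine conjugacy respects the critical cycle, straight segments, and left-handed twists. We may therefore replace $R_d$ with $R$.

Write $m=d^2k+d\ell+n$ with $0\leq\ell,n<d$. Then $m_1=d\ell+n$, and the digits of $k$ are $m_2,m_3,\dots$. Since $m_1\equiv n-\ell\pmod{d+1}$, the digit $m_1$ is a multiple of $d+1$ exactly when $\ell=n$. By Lemma~\ref{lem:reduction},
\[
D_x^mR\simeq D_y^{dk+\ell-n}R.
\]
The map on the right lifts $y$ to $z$, because $D_y$ fixes $y$, and it has index $n-\ell$ by Lemma~\ref{lem:index}. If $\ell\neq n$, then Proposition~\ref{prop:recognize}(1) shows that it is equivalent to $A_{d,i}$, where $i\equiv n-\ell\pmod d$. If $\ell=n$, then it is equivalent to $D_x^kR$ by Lemma~\ref{lem:reduction}, and we repeat the argument with $k$. So the first digit that is not a multiple of $d+1$ yields the airplane in the statement.

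If there is no such digit, then after finitely many steps we reach $R$ when $m\geq0$, and $D_x^{-1}R$ when $m<0$. By Lemma~\ref{lem:reduction}, the latter map is equivalent to $RD_z^{-1}$, which lifts $y$ to $D_z(z)=z$ and $z$ to $D_z(x)=x'$. By Proposition~\ref{prop:recognize}(2), it is equivalent to $\overline R_d$.
\end{proof}

\end{document}
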